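# The accuracy of Eulerian–Lagrangian decoupling is set by the dimension, not by the volume

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Lagrangian velocity correlation of a particle in a random incompressible flow is often computed by decoupling the Eulerian velocity from the displacement. This has been claimed to be exact in an infinite volume. I show that for isotropic Gaussian flows it is never exact, and that its small parameter is the inverse *square* of the dimension $d$. The error is at most $Ct^4e^{Ct}/d^2$, and its $t^4$ term is explicit and nonzero for every $d\ge2$. For exponentially relaxing modes, at any finite Kubo number and without molecular diffusion, the error is $o(1/d)$ uniformly in time. In that case an ordinary differential equation gives the correlation at all times, and the diffusivity, up to $O(1/d)$.

Let a liquid fill $\mathbb R^d$, $d\ge2$, with a zero mean Gaussian velocity field whose correlations are

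$$R(x,t)=\langle v(y+x,s+t)\,v(y,s)^T\rangle=\frac1{d-1}\int P_q\,e^{iq\cdot x}\phi(k,t)\,\mu(\mathrm dq),\qquad P_q=I-\frac{qq^T}{|q|^2},\quad k=\frac{|q|}{\sqrt d}. \tag{1}$$

Here $\mu$ is an isotropic probability measure with no atom at the origin, and $\phi(k,\cdot)$ is a real continuous correlation function with $\phi(k,0)=1$. Frozen flows, $\phi\equiv1$, are allowed. Such fields are the infinite volume limits of sums of independent Fourier modes in a periodic box.

I assume that $v$ and its first three spatial derivatives are continuous, and that $\kappa_8$ is finite, where $\kappa_n=\int k^n\mu(\mathrm dq)$. Units are chosen so that $\langle|v|^2\rangle=1$ and $\kappa_8\le1$. Each velocity component is then of size $d^{-1/2}$, so $k$ is the turnover rate of a mode in any dimension.

A particle moves according to

$$\dot r_t=u_t=v(r_t,t),\qquad r_0=0. \tag{2}$$

With $f(q,t)=\langle e^{iq\cdot r_t}\rangle$, its velocity correlation, the decoupled expression and the error are, for $t\ge0$,

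$$\Lambda(t)=\langle u_t\cdot u_0\rangle,\qquad \Lambda_C(t)=\int\phi(k,t)f(q,t)\,\mu(\mathrm dq)=\langle\operatorname{tr}R(r_t,t)\rangle,\qquad E=\Lambda-\Lambda_C. \tag{3}$$

Schwartz [1] argued that $E=0$. He wrote $\Lambda$ as a double sum over wave vectors $q,p$, removed the terms with $p\ne-q$ by translation invariance, and decoupled the remaining terms with an error inversely proportional to the volume. The gap is in the removal, between his equations (5) and (6). The symmetry translates the particle and the field together. It leaves every term of the double sum separately invariant, so it gives no selection rule. The first claim gives the true size of the error.

**Claim 1.** *There is an absolute constant $C$ such that, for every flow (1), every $d\ge2$ and every $t\ge0$,*

$$|E(t)|\le \frac{C\,t^4e^{Ct}}{d^2}. \tag{4}$$

*Moreover, whatever the time correlations $\phi$,*

$$\lim_{t\to0}\frac{E(t)}{t^4}=-\frac{5\,\kappa_2^2}{24\,(d-1)(d+2)}. \tag{5}$$

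Thus the decoupling fails in every dimension, and neither the power of $t$ nor that of $d$ in (4) can be improved.

The second claim concerns long times. Suppose that the modes relax exponentially,

$$\phi(k,t)=e^{-\nu(k)|t|},\qquad \nu\text{ continuous},\quad 0<\alpha\le\nu(k)\le\beta. \tag{6}$$

The Kubo number, of order $1/\alpha$, may be arbitrarily large. Define $\lambda=\ddot\Delta/2$ by

$$\ddot\Delta=2K_\infty(\Delta,t),\qquad \Delta(0)=\dot\Delta(0)=0,\qquad K_\infty(\rho,t)=\int e^{-k^2\rho/2-\nu(k)t}\mu(\mathrm dq). \tag{7}$$

Only the distribution of $k$ enters (7), not $d$.

**Claim 2.** *Under (6) there are $C,\gamma>0$, depending only on $\alpha$ and $\beta$, such that for all $d\ge2$ and $t\ge0$,*

$$|\Lambda(t)-\Lambda_C(t)|\le \frac{Ce^{-\alpha t/12}}{d^{1+\gamma}},\qquad |\Lambda(t)-\lambda(t)|\le\frac{Ce^{-\alpha t/6}}{d}. \tag{8}$$

*Consequently the diffusivity $\mathcal D=\lim_{t\to\infty}\langle|r_t|^2\rangle/2t=\int_0^\infty\Lambda\,\mathrm dt$ satisfies*

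$$\mathcal D=\int_0^\infty\Lambda_C\,\mathrm dt+O(d^{-1-\gamma})=\tfrac12\dot\Delta(\infty)+O(d^{-1}). \tag{9}$$

For example, on a single shell with $k=1$ and $\nu=\alpha$, the function $y=\Delta/2+\alpha t$ obeys $\ddot y=e^{-y}$. Hence $\mathcal D=\sqrt{\alpha^2+2}-\alpha+O(1/d)$.

The formula $\Lambda\approx\Lambda_C$ is Corrsin's hypothesis [2], and (7) is the closure of Saffman [3] and of Taylor and McNamara [4]. Weinstock [5] and Kraichnan [6] treated $\Lambda_C$ as the first term of formal expansions, and Kraichnan found it accurate in simulations of mirror symmetric flows. The closest earlier work is that of Le Doussal, Cugliandolo and Peliti [7], who derived the $d\to\infty$ equations for static random fields by a saddle point method, without error estimates. Related limits have been proved for spin glass dynamics on bounded time intervals [8]. Finiteness of the diffusivity of Markovian flows in fixed dimension is known [9,10], and I use the spectral gap argument of that literature. To my knowledge the second order accuracy (4) and the uniform bounds (8), (9) are new. I now prove both claims.

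Three preliminary facts are needed. The first is Lagrangian stationarity [11]: for a homogeneous, stationary, incompressible flow and fixed $t$, the field $v(r_t+\cdot,t+\cdot)$ has the law of $v$. In particular $u_s$ is stationary, and at each single time it is Gaussian with covariance $I/d$. Since $R$ is even in time, the reversed field

$$\tilde v(x,s)=-v(r_t+x,t-s) \tag{10}$$

also has the law of $v$. Its trajectory is $\tilde r_s=r_{t-s}-r_t$.

The second is the form of $R$. Let $\omega_n(|y|^2)$ be the average of $e^{i\theta\cdot y}$ over unit vectors $\theta\in\mathbb R^n$. Then $|\omega_n|\le1$ and $\omega_n'=-\omega_{n+2}/2n$. The angular integration in (1) gives, with $\rho=|x|^2$,

$$R=d^{-1}a(\rho,t)\,I+d^{-2}T,\qquad T=b(\rho,t)\,xx^T,\qquad \operatorname{tr}R=K(\rho,t), \tag{11}$$

$$a=\int\frac{d\,\omega_d-\omega_{d+2}}{d-1}\,\phi\,\mathrm d\mu,\qquad b=\int\frac{d^2k^2\omega_{d+4}}{(d-1)(d+2)}\,\phi\,\mathrm d\mu,\qquad K=\int\omega_d\,\phi\,\mathrm d\mu. \tag{12}$$

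Every $\omega$ is evaluated at $dk^2\rho$. A derivative in $\rho$ raises the index of $\omega$ and produces a factor of modulus at most $k^2/2$. So $a$, $b$, $K$ and their first two $\rho$ derivatives are bounded by absolute constants.

The third is Gaussian calculus [12]. Write $D_gF$ for the derivative of a functional $F$ when $v$ is varied in the direction $g$. If $\zeta$ is linear in $v$ and $h(x,s)=\langle\zeta v(x,s)\rangle$, the Furutsu–Novikov formula and the Poincaré inequality read

$$\langle\zeta F\rangle=\langle D_hF\rangle,\qquad \operatorname{Var}F\le\big\langle\sup\nolimits_g|D_gF|^2\big\rangle. \tag{13}$$

The supremum is over unit vectors of the Cameron–Martin space, which I call unit variations. A linear functional evaluated on a unit variation is bounded by its standard deviation when evaluated on $v$.

To prove Claim 1 we may assume $t\le d$, since $|E|\le2$. Let $\|\cdot\|$ denote the largest value of a tensor on unit vectors. By (1) and isotropy, the contraction of $\nabla^nv$ with unit vectors has variance at most $C/d$ for $0\le n\le3$. Therefore, for unit variations $g$ and for $z>0$,

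$$\|\nabla^ng\|\le Cd^{-1/2},\qquad \operatorname{Prob}\big(\|\nabla^nv(0,0)\|>C+z\big)\le e^{-dz^2/C}. \tag{14}$$

The second bound is a union bound over a net of $e^{Cd}$ tuples of unit vectors. Equation (1) and $\nabla R(0,s)=0$ also give

$$\|\nabla^2R\|\le C/d,\qquad\|\nabla R(x,s)\|\le C|x|/d. \tag{15}$$

Let $(A_s)_{ij}=\partial_jv_i(r_s,s)$, and let $J(s,s')$ be the Jacobian of the flow from time $s'$ to time $s$ along the trajectory. The letter $Q$ will denote random variables, changing from line to line, with $\langle|Q|^p\rangle\le C_pe^{C_pt}$ for every $p$, uniformly in $d$ and in any time arguments in $[0,t]$. By stationarity and (14),

$$|r_s|\le tQ,\qquad \|\nabla^nv(r_s,s)\|\le Q,\qquad\|J(s,s')\|\le Q.$$

The last bound uses $\|J\|\le\exp\int_0^t\|A_s\|\mathrm ds$ and Jensen's inequality, which bounds the $p$-th moment by $\langle e^{pt\|A_0\|}\rangle\le Ce^{Cpt+Cp^2t^2/d}$.

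Differentiating (2) gives

$$\begin{aligned}D_gr_s&=\int_0^sJ(s,s')\,g(r_{s'},s')\,\mathrm ds',\\ D_gJ(s_1,s_2)&=\int_{s_2}^{s_1}J(s_1,s)\big\{\nabla g(r_s,s)+\nabla^2v(r_s,s)[D_gr_s]\big\}J(s,s_2)\,\mathrm ds.\end{aligned} \tag{16}$$

If $|g|\le\epsilon_0$ and $\|\nabla g\|\le\epsilon_1$ along the trajectory, it follows that

$$|D_gr_s|\le t\epsilon_0Q,\qquad\|D_gJ\|\le t(\epsilon_1+t\epsilon_0)Q. \tag{17}$$

These moment bounds also justify the uses of (13) below.

Apply the first formula in (13) with $\zeta=v_i(0,0)$ and $F=v_i(r_t,t)$, and sum over $i$. The variation at fixed $r_t$ gives $\Lambda_C$. The variation of $r_t$ gives

$$E(t)=\int_0^t\big\langle\operatorname{tr}[A_tJ(t,s)R(r_s,s)]\big\rangle\,\mathrm ds. \tag{18}$$

Under the reversal (10), with $\sigma=t-s$, this becomes

$$E(t)=-\int_0^t\big\langle\operatorname{tr}[A_0\,Y\,R(X,t-\sigma)]\big\rangle\,\mathrm d\sigma,\qquad Y=J(0,\sigma),\quad X=r_t-r_\sigma. \tag{19}$$

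The matrix $A_\sigma J(\sigma,0)$ is the gradient of $u_\sigma$ with respect to the starting point, so its mean vanishes by homogeneity. By reversal, $\langle A_0Y\rangle=0$. Any non-random matrix may therefore be subtracted from $R$ in (19).

Next integrate by parts in $A_0$. Let $D_{ij}$ be the derivative in the direction $h^{ij}=-\partial_jR\,e_i$, where $e_i$ is the $i$-th unit vector. For a matrix functional $F$,

$$\langle\operatorname{tr}A_0F\rangle=\langle\operatorname{div}F\rangle,\qquad\operatorname{div}F=\sum_{ij}D_{ij}F_{ji}. \tag{20}$$

After subtracting $d^{-1}\langle a\rangle I$, the average in (19) equals

$$\frac1d\big\langle(a-\langle a\rangle)\operatorname{div}Y\big\rangle+\frac1d\Big\langle\sum_{ij}Y_{ji}D_{ij}a\Big\rangle+\frac1{d^2}\big\langle\operatorname{div}(YT)\big\rangle, \tag{21}$$

with $a$ and $T$ evaluated at $(X,t-\sigma)$. I show that each term is at most $Ct^3e^{Ct}/d^2$ in modulus. Integration over $\sigma$ then gives (4).

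The first term is a covariance. For unit variations, (14) and (17) give $|D_ga|\le C|X||D_gX|\le t^2d^{-1/2}Q$. So $a$ has standard deviation at most $Ct^2e^{Ct}d^{-1/2}$.

For the other factor, put $B=J(0,s)$ and $Z=J(s,\sigma)$, and let $H(w)$ be the Hessian of $w\cdot v$ at $(r_s,s)$. Substituting $h^{ij}$ in (16),

$$\begin{aligned}\operatorname{div}Y&=-\int_0^\sigma F_1\,\mathrm ds+\int_0^\sigma\!\!\int_0^sF_2\,\mathrm ds'\,\mathrm ds,\\ F_1&=\frac1{d-1}\int q^TBP_qZ^Tq\;\cos(q\cdot r_s)\,\phi(k,s)\,\mathrm d\mu,\\ F_2&=\sum_j\operatorname{tr}\big[H(B^Te_j)\,J(s,s')\,\partial_jR(r_{s'},s')\,Z^T\big].\end{aligned} \tag{22}$$

We have $|q|^2/(d-1)\le2k^2$, and $\int k^2|q\cdot y|\,\mathrm d\mu\le|y|$ for every vector $y$. Hence $|D_gF_1|\le d^{-1/2}Q$ for unit variations.

In $F_2$ insert (11). The matrix $\partial_jT(x)$ has rank at most two and norm at most $C(|x|+|x|^3)$, so $T$ contributes at most $Q/d$. The scalar part contributes

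$$d^{-1}\operatorname{tr}\big[H(B^T\nabla a)\,J(s,s')\,Z^T\big],$$

where $\nabla a$ is the spatial gradient at $(r_{s'},s')$. Each matrix in this normalized trace has norm at most $Q$. By (14) and (17), its derivative along a unit variation has norm at most $d^{-1/2}Q$.

The Poincaré inequality now bounds the standard deviations of $F_1$ and $F_2$ by $Ce^{Ct}d^{-1/2}$, and that of $\operatorname{div}Y$ by $Cte^{Ct}d^{-1/2}$. Cauchy–Schwarz gives the required bound on the first term.

The sum in the second term is the derivative of $a$ in the single direction

$$\sum_{ij}Y_{ji}h^{ij}=-d^{-1}Y^T\nabla a-d^{-2}\sum_j\partial_jT\,Y^Te_j,$$

with the coefficients $Y_{ji}$ held fixed. Along the trajectory this field is at most $tQ/d$. By (17), the corresponding derivative of $X$ is at most $t^2Q/d$, and that of $a$ is at most $t^3Q/d$, as required.

In the third term write $YT=yX^T$, with $y=bYX$. Then

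$$\operatorname{div}(YT)=\sum_{ij}\big(X_iD_{ij}y_j+y_jD_{ij}X_i\big).$$

This consists of $d$ derivatives in the directions $-\partial_jR\,X$ and $d$ derivatives in the directions $-(y\cdot\nabla)R\,e_i$, again with fixed coefficients. Since $|X|,|y|\le tQ$, equation (15) allows $\epsilon_0=t^2Q/d$ and $\epsilon_1=tQ/d$ for each of them. By (17), each of these $2d$ derivatives of $X$ or $y$ is at most $t^3Q/d$. So $|\operatorname{div}(YT)|\le t^3Q$, and (4) is proved.

To obtain (5), fix $d$ and apply (20) to $F=Y\bar R$, where $\bar R=R(X,t-\sigma)-R(0,t-\sigma)=O(t^2)$. With repeated indices summed,

$$\operatorname{div}F=(D_{ij}Y_{jl})\,\bar R_{li}+Y_{jl}\,\partial_mR_{li}(X,t-\sigma)\,D_{ij}X_m.$$

As $t\to0$, equation (16) gives $D_{ij}Y_{jl}=\sigma\,\partial_l\partial_jR_{ji}(0,0)+o(t)$. This is $o(t)$ by incompressibility, so the first product is $o(t^3)$. In the second, $Y\to I$ and

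$$\partial_mR_{ji}(X,t-\sigma)=(t-\sigma)(u_0\cdot\nabla)\partial_mR_{ji}(0,0)+o(t),$$

$$D_{ij}X_m=-\tfrac12(t^2-\sigma^2)(u_0\cdot\nabla)\partial_jR_{mi}(0,0)+o(t^2).$$

The bounds by $Q$ allow these expansions to be averaged. Using $\langle u_0u_0^T\rangle=I/d$ and $\int_0^t(t-\sigma)(t^2-\sigma^2)\mathrm d\sigma=5t^4/12$, we find

$$\lim_{t\to0}\frac{E(t)}{t^4}=\frac5{24d}\,\partial_l\partial_mR_{ji}\,\partial_l\partial_jR_{mi}\Big|_{(0,0)}=\frac{5}{24d(d-1)^2}\iint(q\cdot p)\,(P_qp\cdot P_pq)\,\mu(\mathrm dq)\mu(\mathrm dp). \tag{23}$$

The integrand is $-|q|^2|p|^2\cos^2\vartheta\sin^2\vartheta$, where $\vartheta$ is the angle between $q$ and $p$. The angular average of $\cos^2\vartheta\sin^2\vartheta$ is $(d-1)/[d(d+2)]$, and $\int|q|^2\mathrm d\mu=d\kappa_2$. This gives (5) and completes the proof of Claim 1.

For Claim 2 the Jacobian must be avoided, because its bound grows exponentially. I will instead vary the field in ways that leave the trajectory unchanged. Integration by parts through adapted shifts is due to Bismut [13], and the pairing of forward and backward martingales is in the spirit of Lyons and Zheng [14]. From now on constants may depend on $\alpha$ and $\beta$, and $\|\cdot\|_p$ is the $L^p$ norm over realizations.

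The proof rests on two estimates. The first is

$$\|u_0\cdot u_t-\operatorname{tr}R(r_t,t)\|_4\le Cd^{-1/2}\qquad\text{for all }t\ge0. \tag{24}$$

The second holds for any non-random $C^1$ function $\bar a$ with $\bar a(0)=1$:

$$|E(t)|\le Ce^{-\alpha t/6}\int_0^te^{\alpha s}n(s)\,\mathrm ds, \tag{25}$$

where, in terms of the Hilbert–Schmidt norm,

$$n(s)=d\,\big\langle\|\dot G_s\|_{HS}^2+(1+|u_s|^2)\|G_s\|_{HS}^2\big\rangle,\qquad G_s=R(r_s,s)-d^{-1}\bar a(s)I. \tag{26}$$

It suffices to prove (24) and (25) when $\mu$ has finitely many atoms, is invariant under permutations and sign changes of the coordinates, and has $\kappa_8\le2$. Indeed, such measures approximate the given one weakly. The moment and rate bounds make the fields converge in law, locally uniformly together with their gradients, so the trajectories converge too. The averages converge because $R(0,0)=I/d$ throughout, so that $u_s$ always has the same Gaussian law.

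With finitely many modes, $v_s=v(\cdot,s)$ lies in a finite dimensional space $\mathcal H$ of trigonometric polynomials. Give $\mathcal H$ the scalar product that makes $v_s$ a standard Gaussian vector. Then $(g,R(\cdot-x,0)c)=g(x)\cdot c$, translations act orthogonally, and

$$\mathrm dv=-\nu v\,\mathrm ds+\sqrt{2\nu}\,\mathrm dW,$$

where $\nu$ multiplies each mode by its rate and $W$ is a standard Brownian motion in $\mathcal H$.

Consider $C^1$ curves $g_s\in\mathcal H$, $0\le s\le t$, that are functionals of the trajectory and have finite moments. Call $g$ *forward* if $g_0$ is non-random and $g_s$ depends only on the trajectory up to time $s$. Call it *backward* if $\tilde g_s=-g_{t-s}(r_t+\cdot)$ is forward for the reversed field (10). Define

$$\xi(g)=\tfrac12(g_0,v_0)+\tfrac12(g_t,v_t)+\tfrac12\int_0^t\big[(\nu^{-1}\dot g,\mathrm dv)+(\nu g,v)\,\mathrm ds\big], \tag{27}$$

using the forward or backward Itô integral as appropriate. Let $[g,g']$ be the same expression with $g'$ in place of $v$. Both are invariant under reversal. For forward curves,

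$$\xi(g)=(g_0,v_0)+\int_0^t\big((2\nu)^{-1/2}(\dot g+\nu g),\mathrm dW\big). \tag{28}$$

By the Itô isometry, the bilinear form

$$\mathcal W(g,g')=\big\langle\xi(g)\xi(g')-[g,g']\big\rangle$$

vanishes when both curves are forward. By reversal it also vanishes when both are backward.

For a curve $c_s\in\mathbb R^d$, define the *tube* with coefficient $c$ to be $g_s=d\cdot R(\cdot-r_s,0)c_s$. It takes the value $c_s$ at the particle, and (1) gives

$$(g_s,g_s)=d|c_s|^2,\qquad(\dot g_s,\dot g_s)\le Cd\big(|\dot c_s|^2+|u_s|^2|c_s|^2\big). \tag{29}$$

A tube with non-random coefficient is both forward and backward, and the two meanings of (27) agree for it. They could differ only by the cross variation of $u_s$ with $\nabla(\nu^{-1}v)$ at the particle, and this is proportional to $\nabla R(0,0)=0$. For any curve $h$, let $\pi h$ be the tube with coefficient $h_s(r_s)$.

Now let $h$ be non-random and put $\ell=h-\pi h$. This curve is forward and vanishes at the particle. Hence $v+\epsilon\ell$ has the *same trajectory* as $v$. Every functional of the trajectory is unchanged by the shift, and $\xi(g)$ changes by $\epsilon[\ell,g]$. For backward $g$ this is seen on the Riemann sums that define (27).

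By Girsanov's theorem, $v+\epsilon\ell$ has the law of $v$ under the weight $\exp(-\epsilon\xi(\ell)-\epsilon^2[\ell,\ell]/2)$. Novikov's condition holds for small $\epsilon$ by Jensen's inequality, because $[\ell,\ell]\le C_h(1+\int_0^t|u_s|^2\mathrm ds)$ and each $u_s$ is Gaussian. Differentiating at $\epsilon=0$ gives

$$\langle\xi(h-\pi h)\,|\,r\rangle=0,\qquad\mathcal W(h-\pi h,g)=0, \tag{30}$$

for every forward or backward $g$. The conditioning is on the trajectory in $[0,t]$.

To prove (24), apply the first identity in (30) to the real and imaginary parts of the single modes $h^{q,i}_s(y)=e^{-iq\cdot y-\nu(k)(t-s)}P_qe_i$. From (27),

$$u_{t,i}=\frac1{d-1}\int e^{iq\cdot r_t}\xi(h^{q,i})\,\mathrm d\mu.$$

Multiply by $u_{0,i}$, sum over $i$ and condition on the trajectory. Equations (28) and (30) give

$$u_0\cdot u_t=\frac1{d-1}\int e^{iq\cdot r_t}\Big\{d\,e^{-\nu(k)t}\,u_0\cdot P_qu_0+\langle M_q\,|\,r\rangle\Big\}\mathrm d\mu. \tag{31}$$

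Here $M_q$ is the Itô integral in (28) for the tube with coefficient $e^{-iq\cdot r_s-\nu(k)(t-s)}P_qu_0$. By (29), its quadratic variation is at most

$$Cd\,|u_0|^2\int_0^te^{-2\alpha(t-s)}\big(1+|u_s|^2+(q\cdot u_s)^2\big)\mathrm ds.$$

The variable $q\cdot u_s$ is Gaussian with variance $k^2$. The Burkholder–Davis–Gundy inequality therefore gives $\|M_q\|_4\le C(1+k)\sqrt d$, uniformly in $t$. Also, $d\,u_0\cdot P_qu_0$ is a $\chi^2$ variable with $d-1$ degrees of freedom, so it is within $C\sqrt d$ of $d-1$ in $L^4$. Inserting both facts in (31) proves (24).

To prove (25), take

$$h^i_s=R(\cdot,s)e_i,\qquad\hat h^i_s=R(\cdot-r_t,s-t)e_i.$$

The first curve is non-random, and the second is non-random after reversal. Equation (27) gives $\xi(h^i)=u_{0,i}$, $\xi(\hat h^i)=u_{t,i}$ and $[h^i,\hat h^i]=R_{ii}(r_t,t)$. Using (30), and then its reversed version,

$$E(t)=\sum_i\mathcal W(h^i,\hat h^i)=\sum_i\mathcal W(\pi h^i,\hat h^i)=\sum_i\mathcal W(\pi h^i,\pi\hat h^i).$$

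Write $\pi h^i=g^i+\delta^i$ and $\pi\hat h^i=\hat g^i+\hat\delta^i$, where $g^i$ and $\hat g^i$ are the tubes with the non-random coefficients $d^{-1}\bar a(s)e_i$ and $d^{-1}\bar a(t-s)e_i$. Then $\mathcal W(g^i,\pi\hat h^i)=0$, since both curves are backward. Likewise $\mathcal W(\delta^i,\hat g^i)=0$, since both are forward. What remains is the exact identity

$$E(t)=\sum_i\mathcal W(\delta^i,\hat\delta^i). \tag{32}$$

The tube $\delta^i$ has coefficient $G_se_i$ and vanishes at $s=0$. Up to a sign, $\hat\delta^i$ is the same object for the reversed field.

Let $N$ be the integral in (25). The boundary terms in $[\delta^i,\hat\delta^i]$ vanish, so (29) and Cauchy–Schwarz give

$$\sum_i\big\langle|[\delta^i,\hat\delta^i]|\big\rangle\le C\int_0^t\sqrt{n(s)n(t-s)}\,\mathrm ds\le Ce^{-\alpha t/2}N.$$

The vector with components $\xi(\delta^i)$ is an Itô integral. Split it as $M_1+M_2$, where $M_1$ comes from $[0,t/3]$. By (29),

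$$\|M_1\|_2^2\le CN,\qquad\|M_2\|_2^2\le Ce^{-\alpha t/3}N.$$

Split the backward vector in the same way, with $\hat M_1$ coming from $[2t/3,t]$. Every product containing $M_2$ or $\hat M_2$ then has mean at most $Ce^{-\alpha t/6}N$ in modulus.

For $\langle M_1\cdot\hat M_1\rangle$, use the stationary Markov process $\eta_s=v(r_s+\cdot,s)$. Its generator is the Ornstein–Uhlenbeck generator, with gap at least $\alpha$, plus the transport term with drift $\eta(0)\cdot\nabla\eta$. The transport term preserves the Gaussian measure, by stationarity for frozen flows, and is therefore antisymmetric. So the semigroup contracts zero mean functions in $L^2$ at rate $\alpha$, in any dimension.

The vectors $M_1$ and $\hat M_1$ have zero mean and depend on $\eta$ in intervals a distance $t/3$ apart. Hence $|\langle M_1\cdot\hat M_1\rangle|\le Ce^{-\alpha t/3}N$. This proves (25).

Return now to the isotropic flow. Under (6), the functions $a,b,K$, their first two $\rho$ derivatives, and the time derivatives of all these are bounded by $Ce^{-\alpha t}$. Put

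$$\rho_t=|r_t|^2,\qquad\bar\rho_t=\langle\rho_t\rangle,\qquad\psi(t)=\int_0^t\|u_0\cdot u_s-\Lambda(s)\|_4\,\mathrm ds.$$

Since $\dot\rho_t=2\int_0^tu_s\cdot u_t\,\mathrm ds$, stationarity gives $\|\dot\rho_t-\dot{\bar\rho}_t\|_4\le2\psi(t)$ and $\|\rho_t-\bar\rho_t\|_4\le2t\psi(t)$. Together with (24),

$$\dot\psi(t)\le2\|u_0\cdot u_t-K(\bar\rho_t,t)\|_4\le Cd^{-1/2}+Cte^{-\alpha t}\psi(t).$$

The coefficient $te^{-\alpha t}$ is integrable, so Grönwall's inequality produces no exponential growth, however large the Kubo number. It gives

$$\|\dot\rho_t-\dot{\bar\rho}_t\|_4\le Ct\,d^{-1/2},\qquad\|\rho_t-\bar\rho_t\|_4\le Ct^2d^{-1/2}. \tag{33}$$

Choose $\bar a(s)=a(\bar\rho_s,s)$ in (26). By (11),

$$G_s=d^{-1}\big[a(\rho_s,s)-a(\bar\rho_s,s)\big]I+d^{-2}b(\rho_s,s)\,r_sr_s^T.$$

By (33) and $|\dot{\bar\rho}_s|\le2s$, the square bracket and its total time derivative have $L^4$ norm at most $C(1+s)^3e^{-\alpha s}d^{-1/2}$. The last term and its derivative have Hilbert–Schmidt norm at most $C(1+s)^3e^{-\alpha s}d^{-2}$ in $L^4$. Therefore $n(s)\le C(1+s)^6e^{-2\alpha s}/d$, and (25) yields

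$$|E(t)|\le Ce^{-\alpha t/6}/d. \tag{34}$$

Claim 1 gives $|E(t)|\le C_0e^{C_0t}/d^2$ with an absolute constant $C_0$. Take the geometric mean of this bound and (34), with weights $\gamma$ and $1-\gamma$, where $\gamma=\alpha/(12C_0+2\alpha)$. The result is the first inequality in (8).

For the second, let $\chi$ be a $\chi^2$ variable with $d$ degrees of freedom, divided by $d$. It has mean one and variance $2/d$, and the mean of $\omega_d(dk^2\rho\chi)$ is $e^{-k^2\rho/2}$. Taylor's formula in $\chi$ gives

$$|K(\rho,t)-K_\infty(\rho,t)|\le\rho^2e^{-\alpha t}/4d.$$

Taylor's formula in $\rho$, with (33), gives

$$|\Lambda_C(t)-K(\bar\rho_t,t)|\le Ct^4e^{-\alpha t}/d.$$

Combining these with (34) and $\bar\rho_t\le t^2$,

$$|\Lambda(t)-K_\infty(\bar\rho_t,t)|\le Ce^{-\alpha t/6}/d.$$

Now $\ddot{\bar\rho}=2\Lambda$ and $\ddot\Delta=2\lambda$, with the same initial data, and $\bar\rho,\Delta\ge0$. Hence

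$$|\Lambda(t)-\lambda(t)|\le\frac Cd\,e^{-\alpha t/6}+te^{-\alpha t}\int_0^t|\Lambda-\lambda|\,\mathrm ds.$$

Grönwall's inequality bounds the last integral by $C/d$ for all $t$. This proves the second inequality in (8). Integrating (8) over time gives (9) and completes the proof of Claim 2. I do not claim that $\gamma$ is optimal, and the long time estimates do not extend to frozen flows, since the constants diverge as $\alpha\to0$.

Identity (32) expresses a principle that does not require $d$ to be large. For relaxing modes, the decoupling error is bilinear in the fluctuations of the Eulerian correlation tensor along the trajectory, measured once from each end. Decoupling is therefore accurate whenever $R(r_s,s)$ and its time derivative stay close to a non-random multiple of the identity and its derivative. Enlarging the box does not bring this about. Raising the dimension does, because the squared displacement then self-averages.
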